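\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\sw}{\mathcal{SW}}
\newcommand{\bw}{\bar\omega}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Top}{top}
\DeclareMathOperator{\Low}{low}

\begin{document}

\title{A short proof of the Fintushel--Stern theorem on Lagrangian tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fintushel and Stern showed that knot surgery with a nontrivial fibered knot
produces infinite families of homologous, smoothly inequivalent Lagrangian
tori. We give a short proof which treats nullhomologous and essential tori
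together. It uses the Seiberg--Witten invariant of one closed manifold and two
elementary facts about the Alexander polynomial of a link. It needs no torus
surgery formula, no vanishing cycle, and no assumption on $b_2^+$.
\end{abstract}

\subjclass[2020]{Primary 57R57; Secondary 57R17}
\keywords{$4$--manifold, Seiberg--Witten invariant, Lagrangian torus,
Alexander polynomial}

\maketitle

\section{Introduction}\label{Intro}

One homology class of a symplectic $4$--manifold may contain many Lagrangian
tori which differ as smooth submanifolds. Call two tori \emph{equivalent} if an
orientation-preserving diffeomorphism of the ambient manifold carries one onto
the other. Vidussi \cite{V} found the first infinite families of homologous
inequivalent Lagrangian tori, in the result of knot surgery on the K3 surface
with the trefoil. Fintushel and Stern \cite{FS} then treated every nontrivial
fibered knot and a large class of ambient manifolds. They recover an integer
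$\lambda$, the Lagrangian framing defect, from the Seiberg--Witten invariants of
all the surgeries on a torus. For special knots, the fundamental group of the
complement also distinguishes such families \cite{A,EMP}. Our aim is a shorter
proof of the main theorem of \cite{FS}.

The manifolds are as follows. Let $K$ be a fibered knot in $S^3$, let $M_K$ be
the result of $0$--surgery on $K$, and let $m_1,m_2$ be parallel meridians of
$K$. If $F$ is a symplectic torus of self-intersection $0$ in a closed
symplectic $4$--manifold $X$, knot surgery \cite{KL4M} gives the symplectic
manifold $X_K=X\#_{F=S^1\times m_1}(S^1\times M_K)$. If $X$ is itself a fiber sum
$X_1\#_{F_1=F_2}X_2$, then
\begin{equation}\label{XK}
X_K=X_1\,\#_{F_1=S^1\times m_1}\,(S^1\times M_K)\,\#_{S^1\times m_2=F_2}\,X_2 .
\end{equation}
In this case let $R\subset X_K$ be the rim torus which is the product of $S^1$
with a meridian of $m_1$.

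\begin{thm}\label{main}
Let $K$ be a nontrivial fibered knot in $S^3$.

\noindent{\rm(a)} If a closed symplectic $4$--manifold $X$ contains a symplectic
torus of self-intersection $0$, then $X_K$ contains infinitely many pairwise
inequivalent nullhomologous Lagrangian tori.

\noindent{\rm(b)} If $X$ is the fiber sum of closed symplectic $4$--manifolds
$X_1,X_2$ along symplectic tori $F_1,F_2$ of self-intersection $0$, then $X_K$
contains infinitely many pairwise inequivalent Lagrangian tori, all homologous
to $R$. In particular, they are homologically primitive whenever $R$ is.
\end{thm}

Theorem 1.1 of \cite{FS} assumes a vanishing cycle in both parts, and $b_2^+>1$
in part (a). We need neither assumption. On the other hand, part (b) there
asserts primitivity without qualification. The tori of \cite{FS} are homologous
to $R$, as ours are, and the proof there takes $R$ to be primitive. This holds,
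for instance, if both $H_1(X_i\setminus F_i)$ vanish. It does not always hold,
and the unqualified statement is false; see Section~\ref{Disc}.

Here is the idea of the proof. The tori are the products
$T_\gamma=S^1\times\gamma$, where $\gamma$ is a curve on a fiber surface of $K$.
Following Vidussi, we replace a neighborhood of $T_\gamma$ by the complement of
a fiber in $E(1)$. The Seiberg--Witten invariant of the resulting closed
manifold $W$ is governed by the Alexander polynomial of the link
$K\cup\gamma\cup m_1$. Let $r,s\in H_2(W)$ be the products of $S^1$ with
meridians of $m_1$ and $\gamma$. The leading coefficient of the Alexander
polynomial shows that $2(r+\lambda s)$ is a difference of two basic classes of
$W$. Its linear term at $(1,1,1)$ confines $r$ to finitely many lines. So a
given $W$ can arise from only finitely many values of $\lambda$.

The tori, the sum with $E(1)$, and the use of the Torres formula come from
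\cite{V}, where basic classes are counted using explicit torus knots on the
fiber of the trefoil. The integer $\lambda$ and Lemma~\ref{curves} come from
\cite{FS}. What is new is the way $\lambda$ is bounded in terms of $W$. This
replaces the Morgan--Mrowka--Szab\'o formula \cite{MMS}, the adjunction
argument, the case-by-case calculations for surgered $3$--manifolds, and the
separate treatment of essential tori in \cite{FS}.

\section{Seiberg--Witten invariants and gluing along tori}\label{SW}

Let $A$ be a compact connected oriented $4$--manifold whose boundary is a union
of $3$--tori. Put $H(A)=H_2(A;\Z)/\text{torsion}$, and write $e^h$ for the
element of the group ring $\Z H(A)$ given by $h\in H(A)$. If $A$ is closed and
$b_2^+(A)>1$, its Seiberg--Witten invariant is a finite sum
$\sw_A=\sum a_he^h$, defined up to sign. Here $a_h$ is the sum of the invariants
of the spin$^c$ structures whose first Chern class is dual to $h$ modulo
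torsion. We call $h$ a \emph{basic class} if $a_h\ne0$.

If $\partial A\ne\emptyset$, call $\varpi\in H^2(A;\R)$ \emph{admissible} if it
is nonzero on each boundary component. Given such a class, Taubes \cite{T3}
defines a series $\sw_A=\sum a_he^h$ having, for each real $c$, only finitely
many terms with $\varpi(h)\le c$. It is unchanged when $\varpi$ is deformed
through admissible classes.

Let $E_n$ be the exterior of a regular fiber in the elliptic surface $E(n)$. It
is simply connected, and $b_2^+(E_2)=2$. The gauge theory we need consists of
the following four standard results. They are collected, for the most part, in
\cite[Sections 3 and 4]{Ni}.

\begin{enumerate}
\item[(SW1)] \cite[Theorems 1.1 and 2.7]{T3} Let $A$ be closed with
$b_2^+(A)>1$, and cut it into pieces $A_i$ along disjoint separating $3$--tori.
If $\varpi\in H^2(A;\R)$ is nonzero on each of these tori, then
$\sw_A=\pm\prod_i j_*\sw_{A_i}$. Here $j_*$ is induced by inclusion, and
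$\sw_{A_i}$ is defined using the restriction of $\varpi$.

\item[(SW2)] \cite[Section 1]{T3} $\sw_{E_n}=\pm(e^f-e^{-f})^{n-1}$, where $f$
is the fiber class.

\item[(SW3)] \cite{MT} Let $Y$ be the exterior of a link $L\subset S^3$ with
$n\ge2$ components and meridians $\mu_j$, and put $t_j=[S^1\times\mu_j]$. Then
$\sw_{S^1\times Y}$ is a unit times $\Delta_L(e^{2t_1},\dots,e^{2t_n})$, where
$\Delta_L$ is the multivariable Alexander polynomial.

\item[(SW4)] \cite{T1,T2} If $(A,\omega)$ is closed and symplectic with
$b_2^+(A)>1$, then exactly one basic class maximizes $[\omega]$. Its coefficient
is $\pm1$.
\end{enumerate}
In (SW2) and (SW3) the admissible classes form a connected set, so the choice of
$\varpi$ does not matter.

\begin{lem}\label{inj}
If $\partial C=T^3$, then $H(C)\to H(C\cup E_n)$ is injective for every gluing.
Hence each class in $H^2(C;\R)$ extends over $C\cup E_n$.
\end{lem}

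\begin{proof}
Since $H_3(E_n,\partial E_n)\cong H^1(E_n)=0$, the map
$H_2(\partial E_n)\to H_2(E_n)$ is injective. Now apply the Mayer--Vietoris
sequence.
\end{proof}

\begin{lem}\label{Q}
Let $C$ be the exterior of a symplectic torus $F$ of self-intersection $0$ in a
closed symplectic $4$--manifold $(X,\omega)$. Let $f\in H(C)$ be the class of a
parallel copy of $F$ in $\partial C$. For any admissible class,
\[ Q=(e^f-e^{-f})\,\sw_C \]
is a finite sum. Exactly one of its terms maximizes $[\omega]$, and this term
has coefficient $\pm1$.
\end{lem}

\begin{proof}
The fiber sum $C\cup E_2=X\#_FE(2)$ has $b_2^+\ge2$. It carries a symplectic
form which is a positive multiple of $\omega$ on $C$ \cite{G}. Extend the
admissible class over it. By (SW1) and (SW2), its Seiberg--Witten invariant is
the image of $\pm Q$ under the injection of Lemma~\ref{inj}. Apply (SW4).
\end{proof}

\section{The framing defect and the Alexander polynomial}\label{Alex}

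Fix a nontrivial fibered knot $K$, with fiber surface $S$, and a small meridian
$m$ transverse to the fibers, with $\lk(K,m)=1$. The exterior $Y_0$ of $K\cup m$
fibers over the circle, and its fiber $\Sigma$ is $S$ with a disk removed. Let
$\Gamma$ be the set of oriented simple closed curves $\gamma$ in the interior of
$\Sigma$ with $\lk(\gamma,m)=1$. Such a curve has $\lk(\gamma,K)=0$, because it
can be pushed off $S$.

\begin{defn}[\cite{FS}]
The \emph{framing defect} $\lambda(\gamma)$ is the linking number of $\gamma$
with its pushoff into a nearby fiber. That is,
$\lambda(\gamma)=V(\gamma,\gamma)$, where $V$ is the Seifert form of $S$.
\end{defn}

\begin{lem}[cf.\ {\cite[Lemma 3.7]{FS}}]\label{curves}
The function $\lambda$ is unbounded on $\Gamma$.
\end{lem}

\begin{proof}
Modulo $2$, the form $V+V^T$ is the intersection form of $S$, which is nonzero.
So $V(a,a)\ne0$ for some primitive $a\in H_1(S)$. Choose a basis containing $a$,
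and let $b$ be another of its members. Each class $b+na$ is primitive, so it is
represented by a simple closed curve in $S$. The value of $\lambda$ on this
curve is $n^2V(a,a)+O(n)$.

Isotope the curve out of a collar of $\partial S$ containing the intersection of
$S$ with the small disk bounded by $m$. Then push it once across the point
$m\cap S$. Its linking number with $m$ becomes $\pm1$, and $\lambda$ does not
change. With the appropriate orientation, it lies in $\Gamma$.
\end{proof}

For $\gamma\in\Gamma$, let $Y$ be the exterior of $L=K\cup\gamma\cup m$. In the
Alexander polynomial $\Delta_L(x,y,z)$, the variables correspond to the
meridians $\mu_K,\mu_\gamma,\mu_m$, in this order. We write $\doteq$ for
equality up to a unit.

\begin{prop}\label{Delta}
Let $\gamma\in\Gamma$ and $\lambda=\lambda(\gamma)$.

\noindent{\rm(i)} The coefficient of the highest power of $x$ in $\Delta_L$ is a
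unit times $y^\lambda z-1$.

\noindent{\rm(ii)} At $(1,1,1)$ the polynomial $\Delta_L$ vanishes, and its
gradient is $(0,0,\pm1)$.
\end{prop}

\begin{proof}
(i) Cut $Y$ along a fiber disjoint from $\gamma$. The result is
$\Sigma\times[0,1]$ with a neighborhood $N(\gamma)$ of $\gamma\times\frac12$
removed. It deformation retracts onto the union of $\Sigma\times0$, the torus
$\partial N(\gamma)$, and a vertical annulus joining them. Regluing gives
\[
\pi_1(Y)=\langle a_1,\dots,a_k,\mu,\tau\mid
\tau a_i\tau^{-1}=u_i\ \ (1\le i\le k),\ \ c\mu=\mu c\rangle .
\]
Here the $a_i$ freely generate $\pi_1(\Sigma\times0)$, the element $\mu$ is a
meridian of $\gamma$, and $c$ is a word in the $a_i$ representing
$\gamma\times0$. The $u_i$ are words in $a_1,\dots,a_k,\mu$.

Let a bar denote abelianization. The loops $a_i$ and $\mu$ have linking number
$0$ with $K$, so $\bar a_i$ and $\bar\mu$ are monomials in $y,z$. With $\tau$
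suitably directed, $\bar\tau$ is $x$ times a monomial in $y,z$. The linking
numbers of $c$ with $K,\gamma,m$ give $\bar c=y^\lambda z$. The Fox matrix with
the column of $\tau$ deleted therefore has the form
\[
\begin{pmatrix}\bar\tau I_k-B&*\\ *&y^\lambda z-1\end{pmatrix},
\]
where $B$ and the starred entries do not involve $x$. Its determinant has degree
$k$ in $\bar\tau$, with leading coefficient $y^\lambda z-1$. For a deficiency
one presentation of the group of a link with at least two components, this
determinant is $\doteq(\bar\tau-1)\Delta_L$ \cite{Fox,To}. This proves (i).

(ii) The Torres formula \cite{To} says that setting one variable of $\Delta_L$
equal to $1$ gives, up to a unit, $(w-1)$ times the polynomial of the remaining
two-component link. Here $w$ is the homology class of the deleted component in
the exterior of that link. Thus
\[
\Delta_L(x,1,z)\doteq(z-1)\,\Delta_{K\cup m}(x,z),\qquad
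\Delta_L(1,y,z)\doteq(z-1)\,\Delta_{\gamma\cup m}(y,z).
\]
Also $\Delta_{K\cup m}(1,1)=\pm\lk(K,m)=\pm1$ \cite{To}. These three identities
give (ii).
\end{proof}

Part (i) is an instance of a familiar principle: an extreme coefficient of the
Alexander polynomial is the torsion of the manifold cut open along a surface
(compare \cite{FJR}).

\section{Homologous Lagrangian tori}\label{Tori}

Let $X_K$ be as in \eqref{XK}, with any choice of gluing maps for the symplectic
sums, and let $C_i$ be the exterior of $F_i$ in $X_i$. Put $m=m_1$, and isotope
$m_2$ to the core of the surgery solid torus of $M_K$. Then
\[ X_K=C_1\cup(S^1\times Y_0)\cup C_2 , \]
where $C_1$ is attached along $S^1\times\partial N(m)$ and $C_2$ along
$S^1\times\partial N(K)$. The meridian of $F_1$ is identified with $\mu_m$.

On $C_i$, the symplectic form $\omega$ of $X_K$ is a positive multiple of the
form of $X_i$. On $S^1\times Y_0$ it is $d\theta\wedge\alpha+\beta$. Here
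$\theta$ is the coordinate on $S^1$, the form $\alpha$ is pulled back from the
base of $Y_0\to S^1$, and $\beta$ is a closed $2$--form on $Y_0$ which is
positive on the fibers \cite{KL4M,G}. It follows that
$T_\gamma=S^1\times\gamma$ is Lagrangian for each $\gamma\in\Gamma$. Since
$\gamma$ is homologous to $\mu_m$ in $Y_0$, the torus $T_\gamma$ is homologous
to $R=S^1\times\mu_m$.

Fix $\gamma\in\Gamma$ with $\lambda=\lambda(\gamma)\ne0$. Attach $E_1$ to the
exterior of $T_\gamma$ by an \emph{arbitrary} orientation-reversing
diffeomorphism of the boundaries, to obtain
\[ W=C_1\cup C_2\cup(S^1\times Y)\cup E_1 . \]
In $H=H(W)$, let $f_i$ be the class of a parallel copy of $F_i$ in
$\partial C_i$, and put
\[ t=[S^1\times\mu_K],\qquad s=[S^1\times\mu_\gamma],\qquad r=[S^1\times\mu_m]. \]

\begin{lem}\label{classes}
There are homomorphisms $\bw,\sigma\colon H\to\R$ such that $\bw$ agrees with
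$[\omega]$ on the exterior of $T_\gamma$, and
\[
\bw(f_i)>0,\quad \bw(t)>0,\quad \bw(s)=\bw(r)=0,\qquad
\sigma(s)=1,\quad\sigma(r)=0 .
\]
Moreover, $b_2^+(W)>1$.
\end{lem}

\begin{proof}
Lemma~\ref{inj} extends $[\omega]$ to a class $\bw$. Its values are as stated,
because $F_i$ is symplectic and the integral of $\omega$ over $S^1\times\delta$
is a fixed positive multiple of $\lk(\delta,K)$ for loops $\delta\subset Y$.

Next take a Seifert surface for $\gamma$ disjoint from $K$. Its intersection $G$
with $Y$ is bounded by a longitude of $\gamma$ and meridians of $m$. The
longitude bounds in the simply connected manifold $E_1$. A meridian of $m$ is a
meridian of $F_1$, and it bounds rationally in $C_1$ because $[F_1]\ne0$ in
$H_2(X_1;\Q)$. So $\{\mathrm{pt}\}\times G$ caps off to a rational $2$--cycle
in $W$. Suitably oriented, this cycle has intersection number
$\lk(\delta,\gamma)$ with $S^1\times\delta$, and this defines $\sigma$.

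Finally, $\bw$ and $\sigma$ show that $t$ and $s$ are independent. They are
represented by disjoint tori of self-intersection $0$, so they span an isotropic
plane. Hence $b_2^+(W)\ge2$.
\end{proof}

The three $3$--tori along which $W$ is assembled carry the nonzero classes
$f_1$, $f_2$ and $s$. A generic $\varpi\in H^2(W;\R)$ is therefore nonzero on
all three. Let $Q_i\in\Z H$ be the image of the polynomial which Lemma~\ref{Q}
assigns to $C_i$. Then (SW1), (SW2) and (SW3) give the following identity in
$\Z H$:
\begin{equation}\label{product}
(e^{f_1}-e^{-f_1})(e^{f_2}-e^{-f_2})\,\sw_W\ \doteq\
Q_1\,Q_2\,\Delta_L(e^{2t},e^{2s},e^{2r}).
\end{equation}

We read this identity in two ways. For nonzero $P\in\Z H$, let $\Top(P)$ be the
sum of those terms of $P$ on which $\bw$ is largest. Also, substituting
$e^h=\sum h^n/n!$ turns $P$ into a nonzero formal power series. Let $\Low(P)$ be
its nonzero homogeneous part of least degree. This is an element of the
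polynomial ring $\operatorname{Sym}(H\otimes\Q)$, and it does not depend on
$\gamma$ or on $\bw$ except through $P$. Both $\Top$ and $\Low$ are
multiplicative, since the rings involved are integral domains.

\begin{prop}\label{key}
{\rm(i)} The class $2(r+\lambda s)$ is a difference of two basic classes of $W$.
In particular, $\sw_W\ne0$.

\noindent{\rm(ii)} Either $r=0$, or $r$ is a linear factor of $\Low(\sw_W)$.
\end{prop}

\begin{proof}
(i) Since $\sigma(r+\lambda s)=\lambda\ne0$, the element
$e^{2(r+\lambda s)}-1$ is nonzero. We have $\bw(t)>0$ and $\bw(s)=\bw(r)=0$, so
Proposition~\ref{Delta}(i) gives
\[ \Top\Delta_L(e^{2t},e^{2s},e^{2r})\doteq e^{2(r+\lambda s)}-1 . \]
By Lemmas~\ref{Q} and~\ref{classes}, both $\Top(Q_i)$ and
$\Top(e^{f_i}-e^{-f_i})$ are units. Hence \eqref{product} shows that
$\sw_W\neq0$ and $\Top(\sw_W)\doteq e^{2(r+\lambda s)}-1$.

(ii) Suppose $r\ne0$. Proposition~\ref{Delta}(ii) gives
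$\Low\Delta_L(e^{2t},e^{2s},e^{2r})=\pm2r$, so by \eqref{product}
\[ 4f_1f_2\Low(\sw_W)=\pm2r\Low(Q_1Q_2). \]
The linear form $r$ is prime in $\operatorname{Sym}(H\otimes\Q)$. It divides
neither $f_1$ nor $f_2$, because $\bw(r)=0$ and $\bw(f_i)\ne0$. So it divides
$\Low(\sw_W)$.
\end{proof}

\begin{thm}\label{bounded}
Let $\gamma_0\in\Gamma$. Then $\lambda(\gamma)$ is bounded on the set of
$\gamma\in\Gamma$ for which $T_\gamma$ is equivalent to $T_{\gamma_0}$.
\end{thm}

\begin{proof}
We may assume $\lambda(\gamma_0)\ne0$: replace $\gamma_0$ by such a member of
the set, if there is one. Fix one manifold $W$ constructed from $T_{\gamma_0}$.
Let $\mathcal D\subset H$ be the set of differences of its basic classes. Let
$\mathcal L$ consist of the zero subspace of $H\otimes\Q$ and the lines spanned
by the linear factors of $\Low(\sw_W)$. These two sets are finite and depend
only on $W$.

Suppose that $T_\gamma$ is equivalent to $T_{\gamma_0}$ and that
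$\lambda=\lambda(\gamma)\ne0$. The two tori have orientation-preservingly
diffeomorphic exteriors, so the same $W$ is obtained from $T_\gamma$ by some
gluing. Let $r,s\in H$ and $\sigma$ be given by this description of $W$. By
Proposition~\ref{key},
\[ d=2(r+\lambda s)\in\mathcal D,\qquad \ell=\Q\,r\in\mathcal L . \]
In the free abelian group $H/(H\cap\ell)$, the image of $d$ is $2\lambda$ times
the image of $s$. The latter is nonzero, since $\sigma$ vanishes on $\ell$ and
$\sigma(s)=1$. So the image of $d$ is nonzero and divisible by $2\lambda$. There
are finitely many pairs $(d,\ell)$, and a nonzero element of a free abelian
group is divisible by only finitely many integers. Thus $\lambda$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{curves} and Theorem~\ref{bounded}, the tori $T_\gamma$ with
$\gamma\in\Gamma$ fall into infinitely many equivalence classes. They are
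Lagrangian and homologous to $R$, which proves (b).

For (a), take $X_1=X$, $X_2=T^2\times S^2$ and $F_2=T^2\times\{\mathrm{pt}\}$.
Then $C_2=T^2\times D^2$ simply restores the neighborhood of $S^1\times m_2$,
so \eqref{XK} is the usual knot surgery manifold with its symplectic form. The
curve $\mu_m$ bounds a punctured fiber in $M_K\setminus N(m)$. Hence $R$ is
nullhomologous, and so is every $T_\gamma$.
\end{proof}

\section{Discussion}\label{Disc}

Whether the tori of Theorem~\ref{main}(b) are primitive is a homological
question about $R$ alone. The disk bounded by $m$ meets $Y_0$ in an annulus
which intersects $\mu_m$ once. Suppose that its two boundary circles bound in
$C_1$ and $C_2$ respectively, as they do when $H_1(C_1)=H_1(C_2)=0$. Capping
them off gives a closed surface which meets $R$ once. In this case $R$ is
primitive, and we obtain the conclusion of \cite[Theorem 1.1(b)]{FS} as printed.

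Some condition is necessary for that conclusion. Let $X_1=E(1)$, whose fiber
has a vanishing cycle, and let $X_2=T^2\times S^2$. Then $X_K=E(1)_K$ has
$b_2^+=1$ and torsion-free homology. A Lagrangian torus has square $0$ and lies
in the orthogonal complement of $[\omega]$, which is negative definite. So every
Lagrangian torus in this manifold is nullhomologous, and none is primitive.

Finally, under their hypotheses Fintushel and Stern also prove that
$|\lambda(\gamma)|$ is itself a diffeomorphism invariant of their tori
\cite[Theorems 4.6 and 5.2]{FS}. We have not reproved this refinement.
Theorem~\ref{bounded} says only that finitely many values of $\lambda$ occur in
each equivalence class, which is all that Theorem~\ref{main} requires.

\end{document}
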